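\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Preimages of iterates of the Farey map]{Uniform estimates and exact discrepancy for preimages of iterates of the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heersink estimated the Lebesgue measure of $F^{-n}[\alpha,\beta]$, where $F$ is the Farey map and $[\alpha,\beta]\subseteq(0,1]$ is fixed, with relative error $O_{\alpha,\beta}(1/\log n)$. We give an explicit formula for the measure of $F^{-n}B$ which holds for every Borel set $B\subseteq[0,1]$, with relative error $O(1/(n\log n))$ and an absolute constant. We also find the best possible error in the local form of the estimate. For all $n$ beyond an absolute bound we compute exactly the discrepancy of $F^{-n}[\alpha,\beta]$, for every interval $[\alpha,\beta]\subseteq[0,1]$. The discrepancy of the $n$th sum-level set for continued fractions is shown to be $1/(n+1)$ for every $n$.
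\end{abstract}

\maketitle

\section{Introduction}

Gauss's problem on continued fractions asks how fast the Lebesgue measure $\lambda$ approaches equilibrium under iteration of the map $x\mapsto\{1/x\}$. By the work of L\'evy, Wirsing and Babenko (see \cite{IK}), the $n$th preimage of a Borel set $B\subseteq[0,1]$ has measure
\[(1+O(q^n))\int_B\frac{dx}{(1+x)\log2},\qquad q=0.30366\ldots.\]
The error here is relative, and it does not depend on $B$. We seek an answer with the same two features for the Farey map
\[F(x):=\begin{cases}x/(1-x)&\mbox{if }0\leq x\leq\frac12\\ (1-x)/x&\mbox{if }\frac12<x\leq1,\end{cases}\]
which has an indifferent fixed point at $0$ and preserves the infinite measure $dx/x$.

In what follows, the constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript indicates otherwise. The symbols $o$ and $\sim$ refer to $n\to\infty$ and are uniform in all variables that have not been fixed. Euler's constant is denoted by $\gamma$.

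The best known preimages under $F$ are the sum-level sets $\mathscr C_n=F^{-(n-1)}[1/2,1]$, consisting of the continued fractions $[a_1,a_2,\ldots]$ with $a_1+\cdots+a_k=n$ for some $k$. Kesseb\"ohmer and Stratmann proved that $\lambda(\mathscr C_n)\sim1/\log_2n$ \cite{KSt2}, and that the sets $F^{-n}[\alpha,\beta]$ equidistribute in $[0,1]$ for fixed $[\alpha,\beta]\subseteq(0,1]$ \cite{KSt1}. Heersink \cite[Theorem 1]{H} obtained the effective estimate
\begin{equation}\label{eH}
\lambda(F^{-n}[\alpha,\beta])=\frac{\log(\beta/\alpha)}{\log n}\left(1+O_{\alpha,\beta}\left(\frac1{\log n}\right)\right),
\end{equation}
and stated the same rate for the equidistribution, with $C^2$ test functions \cite[Remark 2]{H}. Operator renewal theory gives asymptotics for much more general maps, in some cases with higher order terms, on compact sets that avoid the fixed point; see Melbourne and Terhesiu \cite{MT}. The limit laws of Kesseb\"ohmer and Slassi for waiting times \cite{KSl1,KSl2} amount to first order asymptotics for certain intervals shrinking to $0$. For a related intermittent map, Korepanov and Wei \cite{KW} recently showed that smooth densities approach one another in $L^1$ at the rate $1/(n\log n)$.

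Our first result removes every restriction on the target set in \eqref{eH}, makes the constant absolute, and divides the error by $n$. Define numbers $w_n$ and functions $\Phi_n$ by
\[\sum_{n=0}^\infty w_nz^n:=\left(\sum_{k=0}^\infty z^k\log\frac{k+2}{k+1}\right)^{-1},\qquad\Phi_n(x):=\sum_{k=0}^nw_{n-k}\frac{k+1}{1+(k+1)x}.\]

\begin{theorem}\label{T1}
For all $n\geq2$ and all Borel sets $B\subseteq[0,1]$,
\begin{equation}\label{eA}
\lambda(F^{-n}B)=\left(1+O\left(\frac1{n\log n}\right)\right)\int_B\Phi_n\,d\lambda.
\end{equation}
In particular, for all $0\leq\alpha<\beta\leq1$,
\begin{equation}\label{eB}
\lambda(F^{-n}[\alpha,\beta])=\frac1{\log n}\log\left(\frac{1+n\beta}{1+n\alpha}\right)\left(1+O\left(\frac1{\log n}\right)\right).
\end{equation}
In neither formula can $O$ be replaced by $o$.
\end{theorem}

We derive this from pointwise estimates for the transfer operator
\[Pf(x):=\frac1{(1+x)^2}\left(f\left(\frac x{1+x}\right)+f\left(\frac1{1+x}\right)\right),\]
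which satisfies $\int gPf\,d\lambda=\int(g\circ F)f\,d\lambda$. Put $L_n:=\log(n+2)$, abbreviate $L_n$ to $L$, and let
\[f_\xi(x):=\frac{1+\xi}{(1+\xi x)^2},\qquad e_n(x):=\frac1{(1+nx)^2L_n}+\frac1{(1+nx)L_n^2}.\]
Each $f_\xi$ is a probability density on $[0,1]$, and $f_0=1$.

\begin{theorem}\label{T2}
The following hold uniformly for $x,\xi\in[0,1]$.
\begin{enumerate}[(a)]
\item We have $\Phi_n(x)>0$. There are bounded functions $c_j$ on $[0,\infty)$, with $c_0=1$ and $c_1(X)=\log(1+X)/X$, such that for $n\geq2$ and $J\geq1$,
\[\Phi_n(x)=\frac n{1+nx}\left(\sum_{j=0}^{J-1}\frac{c_j(nx)}{\log^{j+1}n}+O_J\left(\frac1{\log^{J+1}n}\right)\right).\]
\item For $n\geq0$, $P^nf_\xi(x)=\Phi_n(x)+O(e_n(x))$.
\item For $n\geq2$, $P^n1(x)=\Phi_n(x)(1+O(1/(n\log n)))$, and $O$ cannot be replaced by $o$.
\end{enumerate}
\end{theorem}

Since $\lambda(F^{-n}B)=\int_BP^n1\,d\lambda$, part (c) gives \eqref{eA}, and then (a) with $J=1$ gives \eqref{eB}. Larger values of $J$ give a complete expansion in powers of $1/\log n$, uniformly in $B$. Sharpness follows on shrinking $B$ to a point, using (c) for \eqref{eA} and $c_1(0)=1$ for \eqref{eB}.

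We next ask how much of $F^{-n}B$ lies in a given interval. For $\lambda(B)>0$, define the discrepancy
\[D_n(B):=\max_{0\leq y\leq1}\left|\frac{\lambda([0,y]\cap F^{-n}B)}{\lambda(F^{-n}B)}-y\right|.\]
Write $x_n:=x/(1+nx)$, and likewise $\alpha_n$ and $\beta_n$. Thus $[\alpha_n,\beta_n]$ is the preimage of $[\alpha,\beta]$ under the leftmost branch of $F^n$. It turns out that the maximum is attained at one of its two endpoints.

\begin{theorem}\label{T3}\
\begin{enumerate}[(a)]
\item For all $n\geq0$ and $\alpha\in(0,1)$, we have $D_n([\alpha,1])=\alpha/(1+n\alpha)$. In particular, $\mathscr C_n$ has discrepancy $1/(n+1)$.
\item The supremum of $D_n(B)$ over all Borel sets of positive measure is $(1+o(1))(\log n)/n$.
\item There is an absolute constant $n_0$ such that for all $n\geq n_0$ and all $0\leq\alpha<\beta\leq1$,
\[D_n([\alpha,\beta])=\max\left\{\alpha_n,\ \frac{\beta_n-\alpha_n}{\lambda(F^{-n}[\alpha,\beta])}-\beta_n\right\}.\]
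\end{enumerate}
\end{theorem}

For a fixed interval $[\alpha,\beta]\subseteq(0,1]$, the second entry is eventually negative by \eqref{eB}, so the discrepancy is then exactly $\alpha/(1+n\alpha)$. Integration by parts gives
\[\left|\frac1{\lambda(F^{-n}B)}\int_{F^{-n}B}f\,d\lambda-\int_0^1f\,d\lambda\right|\leq D_n(B)\operatorname{Var}(f).\]
Hence the equidistribution rate $O_{\alpha,\beta}(\|f\|_{C^2}/\log n)$ of \cite{H} improves to $\operatorname{Var}(f)/n$ for large $n$.

The proof of Theorem \ref{T2} compares $P^n$ with a scalar renewal sequence. As in \cite{KSt2,H}, we use the invariant cone of increasing concave functions from \cite[Lemma 3.2]{KSl1}. In place of a Tauberian theorem, we invert the renewal equation exactly. We also use the symmetry and positivity of $P$ in a suitable inner product, which are known from the spectral studies \cite{I,P,BGI}; the little we need is proved below. Theorem \ref{T3} is obtained by splitting $[0,1]$ according to the first partial quotient.

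\begin{remark}
For $n\geq1$, the set $F^{-n}\{1\}$ consists of the fractions $p/q$ that are new at level $n$ of the Stern--Brocot sequence. The probability measures on these sets with weights proportional to $q^{-2}$ converge weakly to $\lambda$ \cite[Theorem 1.1]{KSt1}. The $n$th of them is the weak limit, as $\alpha\to1$, of normalized Lebesgue measure on $F^{-n}[\alpha,1]$, and its smallest atom is at $1/(n+1)$. By Theorem \ref{T3}(a), its discrepancy is therefore exactly $1/(n+1)$. This is a counterpart of Dress's theorem \cite{D} that the Farey sequence of order $n$ has discrepancy $1/n$.
\end{remark}

\section{Proof of Theorem \ref{T2}}

We write $*$ for convolution of sequences indexed by $n\geq0$, and set
\[p_k(x):=\frac1{(1+kx)(1+(k+1)x)},\quad\ell_k:=\int_0^1p_k\,d\lambda=\log\frac{k+2}{k+1},\quad v_n:=\sum_{j=0}^nw_j,\quad\omega_n:=\frac1{(n+1)L_n^2}.\]
Since $\sum_{k<n}p_k(x)=n/(1+nx)$, we have $\Phi=v*p$. The sequence $\omega$ is summable and $\omega*\omega\ll\omega$. We will often use
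\begin{equation}\label{e1}
\frac{1+nx}{1+ix}\leq\frac{n+1}{i+1}\quad(0\leq i\leq n),\qquad\sum_{i=0}^ne_i(x)\ll\frac{n+1}{1+nx}.
\end{equation}
The second bound holds because the first gives $e_i\ll p_i+\omega_i(n+1)/(1+nx)$.

\subsection{Proof of (a)}

\begin{lemma}\label{L1}
We have $v_n>0$ for all $n$, $w_n\sim-\omega_n$, and for $n\geq2$,
\[v_n=\int_0^1\frac{e^{\gamma t}n^{-t}}{\Gamma(1-t)}\,dt+O\left(\frac1n\right)=\frac1{\log n}+O\left(\frac1{\log^2n}\right).\]
\end{lemma}

\begin{proof}
From $(\ell*v)_n=1$ we get $\ell_0v_n=\sum_{k=1}^n(\ell_{k-1}-\ell_k)v_{n-k}$ for $n\geq1$, so $v_n>0$ by induction.

With $\chi(s):=(1-s)/\log(1/s)$, we have
\[\ell(z):=\sum_{k=0}^\infty\ell_kz^k=\int_0^1\frac{\chi(s)\,ds}{1-sz}=\frac1z\log\frac1{1-z}+\int_0^1\frac{\chi(s)-1}{1-sz}\,ds.\]
This function is holomorphic in $\mathbb C\setminus[1,\infty)$. It has no zeros there, since it is positive on $(-\infty,1)$ and its imaginary part has the sign of $\operatorname{Im}z$. Also $\chi(s)-1\ll1-s$, and at $z=1$ the last integral equals $\sum_k(\ell_k-\frac1{k+1})=-\gamma$. Let $z\to1$ in the sector $|\arg(1-z)|\leq3\pi/4$. There $|1-sz|\gg1-s+|1-z|$, so
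\[\ell(z)=\log\frac1{1-z}-\gamma+O\left(|1-z|\log\frac1{|1-z|}\right),\qquad\frac1{\ell(z)}=\int_0^1e^{\gamma t}(1-z)^t\,dt+O(|1-z|).\]
By the transfer theorem of Flajolet and Odlyzko \cite[Theorem 1]{FO}, a function holomorphic in $\mathbb C\setminus[1,\infty)$ which is $O(|1-z|^a)$ as $z\to1$ in this sector has Taylor coefficients $O(n^{-a-1})$. The $n$th coefficient of $(1-z)^a$ is $n^{-a-1}(1+O(1/n))/\Gamma(-a)$, uniformly for $-1\leq a\leq1$. Applying these facts to $1/((1-z)\ell(z))$ gives the formula for $v_n$. Applying them to $1/\ell(z)$ gives
\[w_n=-\frac1n\int_0^1\frac{te^{\gamma t}n^{-t}}{\Gamma(1-t)}\,dt+O(n^{-2})\sim-\omega_n.\qedhere\]
\end{proof}

It follows that $\Phi_n=(v*p)_n>0$. Put $X=nx$. Since $p_k(x)=\int_k^{k+1}(1+xy)^{-2}\,dy$,
\[\Phi_n(x)=v_0p_n(x)+\frac n{1+X}\int_0^1v_{\lceil n(1-s)\rceil}\frac{(1+X)\,ds}{(1+Xs)^2}.\]
The weight $(1+X)/(1+Xs)^2$ is a probability density on $[0,1]$, and it is at most $1$ on $[1/2,1]$. By Lemma \ref{L1}, $v_{\lceil r\rceil}=\int_0^{1/2}e^{\gamma t}r^{-t}\Gamma(1-t)^{-1}dt+O(r^{-1/2})$ for all $r>0$. Hence
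\[\Phi_n(x)=\frac n{1+X}\left(\int_0^{1/2}n^{-t}\Psi(t,X)\,dt+O(n^{-1/2})\right),\quad\Psi(t,X):=\frac{e^{\gamma t}}{\Gamma(1-t)}\int_0^1\frac{(1+X)(1-s)^{-t}}{(1+Xs)^2}\,ds.\]
The function $\Psi$ is holomorphic and bounded in $|t|\leq3/4$, uniformly in $X\geq0$. Taylor's formula now proves (a), with $c_j(X):=\partial_t^j\Psi(0,X)$. Clearly $c_0=1$. Since $e^{\gamma t}/\Gamma(1-t)=1+O(t^2)$, integration by parts gives $c_1(X)=\int_0^1(1+Xs)^{-1}ds$, as claimed.

\subsection{Proof of (b)}

We first estimate convolutions with $p$. The second half of the lemma is needed in Section 3.

\begin{lemma}\label{L2}
If $a_j=O(\omega_j)$, then
\begin{equation}\label{e2}
(a*p)_n=p_n\sum_{j=0}^na_j+O\left(\frac1{(1+nx)L^2}\right).
\end{equation}
Moreover $\Phi_n-\Phi_{n-1}\ll e_n$ for $n\geq1$, and
\begin{equation}\label{e3}
\Phi_n-\Phi_{n-1}=d_n+o(e_n),\qquad d_n(x):=\frac1{(1+nx)^2L_n}-\frac1{(1+nx)L_n^2}.
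\end{equation}
\end{lemma}

\begin{proof}
The error in \eqref{e2} is $\sum_{j\leq n}a_j(p_{n-j}-p_n)$. Fix $\eta\in(0,1/2]$. For $j\leq(1-\eta)n$ we have $0\leq p_{n-j}-p_n\ll_\eta jp_n/n$, so these terms contribute $O_\eta(p_n/L^2)$. The remaining differences are also nonnegative, and
\[\sum_{k<\eta n}(p_k-p_n)=\frac n{1+nx}+O_\eta(np_n).\]
Taking $\eta=1/2$ proves \eqref{e2}. The case $a=w$ gives $\Phi_n-\Phi_{n-1}=(w*p)_n\ll e_n$. For large $n$ and $(1-\eta)n<j\leq n$ we have $w_j=-(1+O(\eta))/(nL^2)$. Thus
\[(w*p)_n=v_np_n-\frac{1+O(\eta)}{(1+nx)L^2}+O_\eta\left(\frac{p_n}{L^2}\right),\]
and \eqref{e3} follows because $\eta$ is arbitrary.
\end{proof}

Let $f=f_\xi$ and $\varphi_n(x):=xP^nf(x)$. Every $\varphi_n$ is nondecreasing and concave on $[0,1]$. For $n=0$ this is seen by differentiating. Further, $\varphi_{n+1}(x)=\psi(x/(1+x))$, where $\psi(a):=(1-a)\varphi_n(a)+a\varphi_n(1-a)$. If $\varphi_n'\geq0\geq\varphi_n''$, then $\psi''\leq0$. Being symmetric about $1/2$, $\psi$ is then nondecreasing on $[0,1/2]$, and the claim follows for $\varphi_{n+1}$.

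For $y\in[0,1]$, define $u_0:=f(0)$, $\rho_0(y):=f(0)-(1+y)f(y)$, and
\[u_m:=\varphi_{m-1}(1),\qquad\rho_m(y):=\varphi_{m-1}(1)-\varphi_{m-1}\left(\frac1{1+y}\right).\qquad(m\geq1)\]
Since $u_{m+1}=\varphi_{m-1}(1/2)$, monotonicity and concavity give
\begin{equation}\label{e4}
\rho_0(y)\ll y,\qquad0\leq\rho_m(y)\leq2y(u_m-u_{m+1}).\qquad(m\geq1)
\end{equation}
Repeatedly expanding the first term in the definition of $P$, we obtain
\begin{equation}\label{e5}
P^nf(x)=\frac{f(x_n)}{(1+nx)^2}+\sum_{k=0}^{n-1}p_k(x)\varphi_{n-1-k}\left(\frac1{1+x_k}\right)=\sum_{k=0}^np_k(x)\bigl(u_{n-k}-\rho_{n-k}(x_k)\bigr).
\end{equation}
The left side has integral $1$. So $(\ell*u)_n=1+\epsilon_n$, and therefore
\begin{equation}\label{e6}
u=v+w*\epsilon,\qquad\mbox{where }\epsilon_n:=\sum_{k=0}^n\int_0^1p_k(x)\rho_{n-k}(x_k)\,dx.
\end{equation}
In estimating $\epsilon_n$ we use \eqref{e4} and $\int_0^1p_k(x)x_k\,dx\leq(k+1)^{-2}$.

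\begin{lemma}\label{L3}
We have $u_n-u_{n+1}\ll\omega_n$ for $n\geq1$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the real span of the functions $K_y(x):=(x+y)^{-2}$, $y>0$, on $(0,\infty)$. As $K_y(x)=\int_0^\infty te^{-t(x+y)}dt$, the rule $\langle h,K_y\rangle=h(y)$ defines an inner product on $\mathcal H$. The operators $Uh(x):=h(x+1)$ and $Sh(x):=x^{-2}h(1/x)$ preserve $\mathcal H$, and
\[\langle UK_y,K_x\rangle=\int_0^\infty te^{-t(x+y+1)}dt,\qquad\langle SK_y,K_x\rangle=(1+xy)^{-2}.\]
So $U$ is symmetric and nonnegative, and $S$ is a symmetric involution. The formula defining $P$ reads $P=(I+S)US$. Hence $P$ preserves $\mathcal H^+:=\{h\in\mathcal H:Sh=h\}$, and $\langle Ph,h'\rangle=2\langle Uh,h'\rangle$ there. Thus $P$ is symmetric and nonnegative on $\mathcal H^+$. Note that $P1=2K_1\in\mathcal H^+$.

First let $\xi=0$. Then $u_{n+2}=2\langle P^nK_1,K_1\rangle$. The Cauchy--Schwarz inequality for the forms $\langle\cdot,\cdot\rangle$ and $\langle P\cdot,\cdot\rangle$ shows that $(u_n)_{n\geq2}$ is log-convex, hence convex. Therefore
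\begin{equation}\label{e7}
0\leq u_n-u_{n+1}\leq\frac2n\bigl(u_{\lfloor n/2\rfloor}-u_n\bigr).\qquad(n\geq4)
\end{equation}
The right side is $O(1/n)$, so $\epsilon_n\ll1/(n+1)$. By \eqref{e6} and Lemma \ref{L1},
\[u_n=v_n+O(1/n)=1/\log n+O(1/\log^2n).\]
Substituting this back into \eqref{e7} proves the lemma for $\xi=0$.

For general $\xi$ we have $Pf_\xi=(1+\xi)(I+S)K_{1+\xi}\in\mathcal H^+$, and so
\[P^{n+1}f_\xi(1)=\langle Pf_\xi,P^nK_1\rangle=2(1+\xi)P^nK_1(1+\xi)=\frac1{1+\xi}P^{n+1}1\left(\frac1{1+\xi}\right).\]
Marking the case $\xi=0$ by a superscript, this says that $u_m=\varphi^0_{m-1}(1/(1+\xi))\in[u^0_{m+1},u^0_m]$ for $m\geq2$. Hence $u_m-u_{m+1}\leq u_m^0-u_{m+2}^0\ll\omega_m$.
\end{proof}

We now know that $\rho_m(y)\ll y\omega_m$. Consequently $\epsilon\ll\omega$ and $w*\epsilon\ll\omega$. By \eqref{e5} and \eqref{e6},
\[P^nf(x)-\Phi_n(x)=(w*\epsilon*p)_n-\sum_{k=0}^np_k(x)\rho_{n-k}(x_k).\]
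Splitting at $k=n/2$ shows that the last sum is $\ll\omega_n\frac{n+1}{1+nx}+\frac{p_n}{n+1}\ll\frac1{(1+nx)L^2}$. We apply \eqref{e2} to $a=w*\epsilon$, whose partial sums are
\[(v*\epsilon)_n=v_n\sum_{j=0}^n\epsilon_j+\sum_{j=0}^n\epsilon_j(v_{n-j}-v_n)=v_n\sum_{j=0}^n\epsilon_j+O(L^{-2}).\]
Here we used $v_{n-j}-v_n\ll j\omega_n$ for $j\leq n/2$, and $\epsilon_j\ll\omega_n$ for $j>n/2$. The result is
\begin{equation}\label{e8}
P^nf(x)=\Phi_n(x)+v_np_n(x)\sum_{j=0}^n\epsilon_j+O\left(\frac1{(1+nx)L^2}\right),
\end{equation}
which implies (b).

\subsection{Proof of (c)}

Let $\xi=0$, so that $u_0=1$ and $\rho_0(y)=-y$. The series $\rho:=\sum_{m\geq0}\rho_m$ converges uniformly to a continuous function with $\rho(0)=0$. We claim that $\rho$ vanishes identically.

Given $y\in[0,1]$, put $x=1/(1+y)$. Multiplying \eqref{e5} by $x$ and summing over $0\leq n\leq N$ gives
\[\sum_{m=1}^{N+1}(u_m-\rho_m(y))=\sum_{m=0}^Nu_m\left(1-\frac1{1+(N-m+1)x}\right)-\sum_{k+m\leq N}xp_k(x)\rho_m(x_k).\]
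As $u_m\sim1/\log m$, we have $\sum_{m\leq N}u_m/(1+(N-m+1)x)\to1/x=1+y$. Letting $N\to\infty$, we find
\[\rho(y)=\sum_{k=0}^\infty xp_k(x)\rho(x_k).\]
The weights $xp_k(x)$ are positive and sum to $1$. So if $|\rho|$ is maximal at $y$, it is maximal at every $x_k$. Since $x_k\to0$, the claim follows.

Thus $\sum_j\epsilon_j=\sum_k\int_0^1p_k(x)\rho(x_k)\,dx=0$, and $\sum_{j\leq n}\epsilon_j\ll\sum_{j>n}\omega_j\ll1/L$. Now \eqref{e8} gives $P^n1-\Phi_n\ll1/((1+nx)L^2)$, which is $\ll\Phi_n/(nL)$ by (a).

For sharpness, observe that $P^n1(1)=\frac12P^{n-1}1(\frac12)$, whereas $(w*\ell)_n=0$ for $n\geq1$ gives
\[\Phi_n(1)-\tfrac12\Phi_{n-1}(\tfrac12)=\sum_{k=0}^n\frac{w_{n-k}}{k+2}=\sum_{k=0}^nw_{n-k}\left(\frac1{k+2}-\ell_k\right)\sim\frac{1-\gamma}{n\log^2n}.\]
So the relative error cannot be $o(1/(n\log n))$ at both $x=1$ and $x=1/2$. \qed

\section{Proof of Theorem \ref{T3}}

For a bounded measurable function $g:[0,1]\to\mathbb R$, not zero almost everywhere, put
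\[m_n:=\int_0^1g\circ F^n\,d\lambda,\qquad E_n(y):=\int_0^y(g\circ F^n-m_n)\,d\lambda.\]
Writing $\|\cdot\|$ for the supremum norm, we have $D_n(B)=\|E_n\|/m_n$ when $g=1_B$. Since $F(1-y)=F(y)$, we have $E_n(1-y)=-E_n(y)$ for $n\geq1$. So it suffices to study $E_n$ on $[0,1/2]$. This interval is the union of $[0,\frac1{n+1}]$ and the intervals $I_k:=[\frac1{k+1},\frac1k]$ with $2\leq k\leq n$. On the first of these,
\begin{equation}\label{e9}
E_n\left(\frac t{1+nt}\right)=\int_0^t\frac{g(x)-m_n}{(1+nx)^2}\,dx.\qquad(0\leq t\leq1)
\end{equation}
If $1\leq k\leq n$ and $y=1/(k+t)\in I_k$, then $F^k(y)=t$. Integration by parts gives
\begin{equation}\label{e10}
\int_y^{1/k}g\circ F^n\,d\lambda=\int_0^t\frac{g(F^{n-k}s)}{(k+s)^2}\,ds=m_{n-k}\left(\frac1k-y\right)+R_k(t),
\end{equation}
where
\[R_k(t):=\frac{E_{n-k}(t)}{(k+t)^2}+\int_0^t\frac{2E_{n-k}(s)}{(k+s)^3}\,ds,\qquad|R_k(t)|\leq\frac{\|E_{n-k}\|}{k^2}.\]

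\subsection{Proof of (a)}

Let $g=1_{[\alpha,1]}$. The sequence $m_n=\lambda(F^{-n}[\alpha,1])$ is decreasing, by \cite[Theorem 2(a)]{H}. Since $E_n(\alpha_n)=-m_n\alpha_n$, we need only show that $\|E_n\|\leq m_n\alpha_n$. This is clear for $n=0$. Let $n\geq1$ and assume it for all smaller indices.

For the lower bound on $[0,1/2]$, write $y=t/(1+t)$. The hypothesis gives $\int_0^sg\circ F^{n-1}\,d\lambda\geq m_n(s-\alpha_{n-1})_+$ for all $s$. As $(1+s)^{-2}$ is positive and decreasing, integration by parts yields
\[\int_0^yg\circ F^n\,d\lambda=\int_0^t\frac{g(F^{n-1}s)}{(1+s)^2}\,ds\geq m_n\int_0^t\frac{1_{[\alpha_{n-1},1]}(s)}{(1+s)^2}\,ds=m_n(y-\alpha_n)_+.\]
Hence $E_n(y)\geq-m_n\alpha_n$.

For the upper bound, note that $E_n$ is convex on $[0,\frac1{n+1}]$ and that $E_n(0)=E_n(1/2)=0$. So we may assume $y\in I_k$ with $2\leq k\leq n$. For $2\leq j<k$, the antisymmetry of $E_{n-j}$ gives
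\[|R_j(1)|\leq\|E_{n-j}\|\left(\frac1{j^2}-\frac2{(j+\frac12)^2}+\frac1{(j+1)^2}\right)\leq\frac3{2j^4}\|E_{n-j}\|.\]
Using $g\geq0$, the monotonicity of $m_n$, and \eqref{e10}, we get
\begin{align*}
\frac12-y-\frac{E_n(y)}{m_n}=\frac1{m_n}\int_y^{1/2}g\circ F^n\,d\lambda&\geq\sum_{j=2}^{k-1}\frac1{m_{n-j}}\int_{I_j}g\circ F^n\,d\lambda+\frac1{m_{n-k}}\int_y^{1/k}g\circ F^n\,d\lambda\\
&\geq\frac12-y-\sum_{j=2}^{k-1}\frac{3\alpha_{n-j}}{2j^4}-\frac{\alpha_{n-k}}{k^2}.
\end{align*}
Since $\alpha_{n-j}\leq(j+1)\alpha_n$, it follows that
\[\frac{E_n(y)}{m_n\alpha_n}\leq\frac{k+1}{k^2}+\frac32\sum_{j=2}^{k-1}\frac{j+1}{j^4}.\]
The right side is $3/4$ for $k=2$, and at most $\frac49+\frac32(\zeta(3)+\zeta(4)-2)<0.88$ for $k\geq3$. This completes the induction.

\subsection{Proof of (b)}

We return to general $g$ and define
\[\kappa_n:=E_n\left(\frac1{n+1}\right),\qquad T_n:=\max_{y\leq1/(n+1)}|E_n(y)|,\qquad b_n:=L_n\int_0^1|g|e_n\,d\lambda.\]
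Theorem \ref{T2} gives $m_n\ll(n+1)b_n$, so $|\kappa_n|\leq T_n\ll b_n$ by \eqref{e9}. For $0\leq i<n$, let
\[s_i:=\int_0^1g\,P^if_{1/(n-i)}\,d\lambda-m_n.\]
Since $f_{1/j}(s)=j(j+1)/(j+s)^2$, the first equality in \eqref{e10} shows that $E_n$ increases by $s_{n-j}/(j(j+1))$ across $I_j$. Thus for $1\leq k\leq n+1$,
\begin{equation}\label{e11}
E_n\left(\frac1k\right)=-\sum_{j=1}^{k-1}\frac{s_{n-j}}{j(j+1)}=\kappa_n+\sum_{j=k}^n\frac{s_{n-j}}{j(j+1)}.
\end{equation}
By Theorem \ref{T2}(b),
\begin{equation}\label{e12}
s_i=-\sum_{l=i+1}^n\int g(\Phi_l-\Phi_{l-1})\,d\lambda+O\left(\int|g|e_i\,d\lambda\right)\ll\sum_{l=i}^n\int|g|e_l\,d\lambda,
\end{equation}
and the same holds with $m_i-m_n$ in place of $s_i$. The next two lemmas are uniform in $g$.

\begin{lemma}\label{L4}
For $1\leq k\leq n+1$, we have $E_n(1/k)=\kappa_n\log k/\log n+o(b_n)$.
\end{lemma}

\begin{proof}
We split the first sum in \eqref{e11} into three ranges. For $j\leq n/L$, \eqref{e12} and \eqref{e3} give
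\[s_{n-j}=-j\left(\int gd_n\,d\lambda+o(b_n/L)\right)+O(b_n/L).\]
As $|\int gd_n\,d\lambda|\leq b_n/L$, these terms contribute $\log k\int gd_n\,d\lambda+o(b_n)$.

For $n/L<j\leq n/2$ we have $s_{n-j}\ll jb_n/L$, so these terms contribute $O(b_n(\log L)/L)$.

The terms with $j>n/2$ contribute $\ll n^{-2}\sum_{i\leq n}(i+1)\int|g|e_i\,d\lambda$. By \eqref{e1}, on splitting the sum at $i=n/\sqrt L$,
\[\sum_{i=0}^n(i+1)e_i\leq\frac{n+1}{1+nx}\sum_{i=0}^n\left(\frac1{(1+ix)L_i}+\frac1{L_i^2}\right)\ll n^2\sqrt L\,e_n.\]
So they contribute $O(b_n/\sqrt L)$.

Altogether $E_n(1/k)=\log k\int gd_n\,d\lambda+o(b_n)$. Comparing this with the case $k=n+1$ proves the lemma.
\end{proof}

\begin{lemma}\label{L5}
We have $\|E_n\|=T_n+o(b_n)$. Moreover, for $2\leq k\leq n$ and $y\in I_k$,
\[|E_n(y)|\leq T_n\left(\frac{\log k}{\log n}+\frac1{k^2}\right)+o(b_n).\]
\end{lemma}

\begin{proof}
By \eqref{e12} and \eqref{e1}, $m_{n-k}-m_n$ is $O(kb_n/L)$ for $k\leq n/2$, and $O(nLb_n)$ for all $k\leq n$. In either case it is $o(k^2b_n)$. So \eqref{e10} and Lemma \ref{L4} give
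\begin{equation}\label{e13}
|E_n(y)|\leq T_n\frac{\log k}{\log n}+\frac{\|E_{n-k}\|}{k^2}+o(b_n).
\end{equation}
Let $\theta_n:=\sup_g(\|E_n\|-T_n)/b_n$. This is finite, since $\|E_n\|\leq2\int|g|P^n1\,d\lambda\ll(n+1)b_n$. If $k\leq\sqrt n$, then $b_{n-k}\sim b_n$, and $T_{n-k}=T_n+o(b_n)$ by \eqref{e9}. If $\sqrt n<k\leq n$, then \eqref{e1} gives
\[\frac{b_{n-k}}{k^2}\ll\frac{nLb_n}{k^2(n-k+1)}\ll\frac{Lb_n}n.\]
Inserting $\|E_{n-k}\|\leq T_{n-k}+\theta_{n-k}b_{n-k}$ into \eqref{e13}, we obtain
\[|E_n(y)|\leq T_n\left(\frac{\log k}{\log n}+\frac1{k^2}\right)+r_nb_n,\qquad r_n=\frac14\max_{n-\sqrt n\leq i<n}\theta_i+o\left(1+\max_{i<n}\theta_i\right).\]
The factor multiplying $T_n$ is at most $1+o(1)$, so $\theta_n\leq r_n+o(1)$. This shows first that $(\theta_n)$ is bounded, and then that $\limsup\theta_n\leq\frac14\limsup\theta_n$. Hence $\theta_n$ and $r_n$ tend to $0$.
\end{proof}

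Now take $g=1_B$. By Theorem \ref{T2}, $\int_B(1+nx)^{-1}dx\sim Lm_n/n$. Hence $b_n\ll Lm_n/n$, and by \eqref{e9},
\[T_n\leq\max\left\{\int_B\frac{dx}{(1+nx)^2},\frac{m_n}n\right\}\leq(1+o(1))\frac{Lm_n}n.\]
Lemma \ref{L5} gives $D_n(B)\leq(1+o(1))L/n$. Conversely, for $B=[0,\beta]$ and $\beta\to0$, the quantity $E_n(\beta_n)/m_n$ tends to $1/P^n1(0)\sim L/n$. This proves (b).

\subsection{Proof of (c)}

The case $B=[0,1]$ is trivial. Suppose that the formula fails for a sequence of proper subintervals $B=[\alpha,\beta]$ with $n\to\infty$. All limits are taken along this sequence, and we pass to subsequences freely. Put
\[m:=\lambda(F^{-n}B),\qquad\vartheta:=\min\{m,1-m\},\qquad g:=1_B-m.\]
Then $m_n=0$ and $D_n(B)=\|E_n\|/m$. We write $T=T_n$ and $\kappa=\kappa_n$.

On $[0,\frac1{n+1}]$, the function $E_n$ decreases from $0$ to $-A$, increases to $A'$, and decreases to $\kappa$, where
\[A:=m\alpha_n,\qquad A':=\beta_n-\alpha_n-m\beta_n.\]
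Our assumption is that $\|E_n\|\neq\max\{A,A'\}$. The variation of $E_n$ on this interval is at most $5T$. Also $|g|\geq\vartheta$ and $\int|g|P^n1\,d\lambda=2m(1-m)$. Therefore
\begin{equation}\label{e14}
\frac\vartheta{n+1}\leq\int_0^1\frac{|g(x)|\,dx}{(1+nx)^2}\leq5T,\qquad b_n\ll T.
\end{equation}

We control the numbers $s_i$ through the function
\[G(t):=\int_0^1\frac{tg(x)\,dx}{1+tx}=\log\frac{1+t\beta}{1+t\alpha}-m\log(1+t).\qquad(t\geq0)\]
It satisfies $G'(n)=\kappa$ and
\[G'(t)=\int_0^1\frac{g(x)\,dx}{(1+tx)^2}=\frac{J(t)-m}{1+t},\qquad J(t):=\frac{(1+t)(\beta-\alpha)}{(1+t\alpha)(1+t\beta)}.\]
By Theorem \ref{T2}(a) and (b), for all $i\geq0$,
\[P^if_\xi(x)=\frac{i+1}{(1+(i+1)x)L_i}\left(1+O\left(\frac1{L_i}\right)\right).\]
Integrate this over $B$ if $m\leq1/2$, and over its complement if $m>1/2$. With the upper sign in the first case and the lower sign in the second, we get
\begin{equation}\label{e15}
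0\leq\vartheta\pm s_i=\left(\vartheta\pm\frac{G(i+1)}{L_i}\right)\left(1+O\left(\frac1{L_i}\right)\right).
\end{equation}
Integrating $P^n1=\frac{n(1+O(1/L))}{(1+nx)\log(n+1)}$ and $P^if_\xi\ll\frac L{L_i}P^n1$ over the same set gives
\begin{equation}\label{e16}
G(n)\ll\vartheta,\qquad s_i\ll\vartheta L/L_i.
\end{equation}
So there is an absolute constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item If $i\geq C$ and $|G(i+1)|\geq C\vartheta$, then $s_i$ has the sign of $G(i+1)$.
\item If $G(i+1)\leq0$, then $s_i\leq C\vartheta/L_i$.
\item If $n^{1/3}\leq M\leq n$, then $\sum_{i<M}|s_i|\leq C\vartheta M$.
\end{enumerate}

\medskip
\noindent\emph{Step 1: $T=\max\{A,A'\}$.} Let $W:=\log\frac{1+n\beta}{1+n\alpha}$, so that $W=m(L+O(1))$ by \eqref{e16}. A calculation from \eqref{e9} gives
\begin{equation}\label{e17}
\begin{aligned}
\delta:=(n+1)(1+n\alpha)(A+\kappa)&=\frac{(n+1)(\beta-\alpha)}{1+n\beta}-m(1-\alpha)\\
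&=(1-\alpha)(1-m)-(1-\beta)e^{-W}.
\end{aligned}
\end{equation}
If $m\leq1/2$, then $1-e^{-W}\geq W/(1+W)\geq(2-o(1))m$. The first expression gives
\[\delta\geq1-e^{-W}-m\gg\frac{\vartheta L}{1+W}\gg\vartheta.\]
If $m>1/2$, then $\alpha\leq e^{-W}\ll n^{-1/2}$, and $1-m\geq\int_\beta^1P^n1\,d\lambda\gg(1-\beta)/L$. The second expression gives $\delta\sim\vartheta$.

In both cases $-A<\kappa\leq A'$, so $T=\max\{A,A'\}$. Since $\frac{n+1}{1+n\alpha}\geq e^W$, we have also shown that
\begin{equation}\label{e18}
N_-:=\frac{(n+1)^2(A+\kappa)}\vartheta=\frac{\delta(n+1)}{\vartheta(1+n\alpha)}\gg\max\left\{L,\frac n{1+n\alpha}\right\},\qquad N_-\gg\sqrt n\ \mbox{ if }m>\tfrac12.
\end{equation}

\medskip
\noindent\emph{Step 2: locating the maximum.} By Step 1, $|E_n(y)|>T$ for some $y\in I_k$ with $2\leq k\leq n$. Lemma \ref{L5} and \eqref{e14} force $k=n^{1-o(1)}$. One of the functions $\vartheta y\pm E_n(y)$ is nondecreasing. So the values of $E_n$ on $I_k$ lie within $\vartheta/(k(k+1))$ of the interval between its values at the endpoints. After replacing $k$ by $k+1$ if necessary, we therefore have
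\begin{equation}\label{e19}
|E_n(1/k)|>T-2\vartheta/k^2.
\end{equation}
Here $\vartheta/k^2=o(T)$, and $E_n(1/k)=\kappa+o(T)$ by Lemma \ref{L4}. Hence $|\kappa|\sim T$, and $E_n(1/k)$ and $\kappa$ have the same sign $\sigma$, which we may take to be constant along the sequence. Let
\[N:=N_-\ \mbox{ if }\sigma=-1,\qquad N:=(n+1)^2(A'-\kappa)/\vartheta\ \mbox{ if }\sigma=1.\]
Then $0\leq\vartheta N/(n+1)^2\leq T-|\kappa|=o(T)$. From \eqref{e19} and \eqref{e11},
\begin{equation}\label{e20}
\sum_{j=k}^n\frac{\sigma s_{n-j}}{j(j+1)}>\frac{\vartheta N}{(n+1)^2}-\frac{2\vartheta}{k^2}.
\end{equation}

\medskip
\noindent\emph{Step 3: the numbers $s_i$ with $i\geq\eta n$.} Fix $\eta\in(0,1/2)$ and let $\eta n\leq t\leq n$. The function $h(x):=(1+nx)^2/(1+tx)^2$ is nondecreasing, with values in $[1,\eta^{-2}]$. Its integral against the signed measure $g(x)(1+nx)^{-2}dx$ is $G'(t)$. That measure has constant sign on each of $[0,\alpha)$, $[\alpha,\beta]$, $(\beta,1]$, with masses $-A$, $A+A'$, $\kappa-A'$. Hence, for large $n$,
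\begin{align*}
G'(t)&\geq h(\alpha)A'-\eta^{-2}(A'-\kappa)\geq T/2&&\mbox{if }\sigma=1,\\
G'(t)&\leq-A+h(\beta)(A+\kappa)\leq-T/2&&\mbox{if }\sigma=-1.
\end{align*}
Also $G'(t)\ll_\eta T$ by \eqref{e14}, and so $G(t)\ll_\eta nT$ by \eqref{e16}. For $\eta n\leq l\leq n$, \eqref{e3} now gives
\[\sigma\int g(\Phi_l-\Phi_{l-1})\,d\lambda=\sigma\left(\frac{G'(l)}{L_l}-\frac{G(l)}{lL_l^2}\right)+o\left(\frac TL\right)\geq\frac T{3L}.\]
Since $k\to\infty$, \eqref{e12} yields $\sigma s_{n-j}\leq-jT/(4L)$ for $k\leq j\leq(1-\eta)n$. So the corresponding terms of \eqref{e20} are negative. If $k\leq n/4$, their sum has absolute value $\gg T/L\gg\vartheta/(nL)$, which exceeds $2\vartheta/k^2$. If $k>n/4$, then $2\vartheta/k^2\leq32\vartheta/n^2$. In both cases \eqref{e20} implies that, for each fixed $\eta$ and all large $n$,
\begin{equation}\label{e21}
\sum_{i<\eta n}(\sigma s_i)_+\geq\vartheta\left(\frac N5-8\right).
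\end{equation}
By (iii), the left side is at most $C\eta\vartheta n$. As $\eta$ is arbitrary, $N=o(n)$. It remains to contradict \eqref{e21}.

\medskip
\noindent\emph{Step 4: the case $\sigma=-1$.} By \eqref{e18} and $N=o(n)$, we have $N\to\infty$ and $n\alpha\to\infty$. In particular $\delta/\alpha\leq2\vartheta N$. The function $(1+t)/(1+t\beta)$ is nondecreasing, so \eqref{e17} gives $J(t)\leq(\delta+m(1-\alpha))/(1+t\alpha)$ for $t\leq n$. Thus
\[G'(t)\leq\frac\delta{(1+t)(1+t\alpha)}-\frac{m\alpha}{1+t\alpha}\leq\frac{2\vartheta N}{(1+t)^2}-\frac{\vartheta\alpha}{1+t\alpha}.\]
Integrating from $t$ to $n$ and using \eqref{e16}, we get
\[G(t)\geq\vartheta\left(\log\frac{1+n\alpha}{1+t\alpha}-\frac{2N}{1+t}-O(1)\right).\]
Fix $\varepsilon>0$. If $\eta$ is small enough in terms of $\varepsilon$, then for large $n$ we have $G(i+1)\geq C\vartheta$ whenever $\varepsilon N\leq i<\eta n$. By (i), these indices contribute nothing to \eqref{e21}. The indices $i<\varepsilon N$ contribute $O(\varepsilon\vartheta N)$. For $m\leq1/2$ this is because $s_i\geq-m=-\vartheta$, and for $m>1/2$ it follows from (iii) and \eqref{e18}. This contradicts \eqref{e21} when $\varepsilon$ is small.

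\medskip
\noindent\emph{Step 5: the case $\sigma=1$.} Here $\vartheta N=m(n+1)(1-\beta)/(1+n\beta)$. For $0\leq t\leq n$,
\[\frac{J(n)}{J(t)}\leq\frac{(1+n)(1+t\beta)}{(1+t)(1+n\beta)}=1+\frac{(n-t)(1-\beta)}{(1+t)(1+n\beta)}\leq1+z,\qquad z:=\frac{\vartheta N}{m(1+t)}.\]
Also $J(n)-m=(n+1)\kappa\geq\vartheta/6$ for large $n$, by \eqref{e14} and $\kappa\sim T$. Therefore
\[(1+t)G'(t)=J(t)-m\geq\frac{\vartheta/6-mz}{1+z}.\]
The right side is always at least $-\vartheta N/(1+t)$, and it is at least $\vartheta/13$ for $t\geq12N$. Since $G(0)=0$, it follows that
\[G(n)\geq-\vartheta N+\frac\vartheta{13}\log\frac{n+1}{12N+1},\]
so $N\to\infty$ by \eqref{e16}. Moreover, if $\eta$ is a small enough absolute constant, then
\[G(t)\leq G(n)-\frac\vartheta{13}\log\frac{n+1}{t+1}\leq-C\vartheta.\qquad(12N\leq t\leq\eta n+1)\]
By (i), the indices $12N\leq i<\eta n$ contribute nothing to \eqref{e21}.

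The set $\{t\geq0:G'(t)>0\}$ is an interval, because it is the set where the convex function $m(1+t\alpha)(1+t\beta)-(1+t)(\beta-\alpha)$ is negative. It contains $12N+1$. So the maximum of $G$ on $[0,12N+1]$ is attained at an endpoint, and $G\leq0$ there. By (ii), the left side of \eqref{e21} is at most $C\vartheta\sum_{i<12N}1/L_i=o(\vartheta N)$. This contradiction completes the proof. \qed

\begin{remark}
The formula in Theorem \ref{T3}(c) holds for every $n\geq0$ when $\beta=1$, by part (a). It also holds for every $n\geq0$ when $\alpha=0$, since replacing $B$ by its complement only changes the sign of $E_n$. For general intervals we have not computed an admissible $n_0$, and we do not know whether one may take $n_0=0$.
\end{remark}

\end{document}
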